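# A short proof that linear sofic representations of an amenable algebra are conjugate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachner proved that a finitely generated amenable algebra without zero divisors, over any field, has a unique linear sofic representation up to conjugacy. His proof rests on the Brešar–Meshulam–Šemrl theorem on locally linearly dependent operators. We give a complete proof, about a page long, that uses only bases and dimension counts and treats all fields alike.

## 1. Statement and background

Let $K$ be any field. Let $A\neq0$ be a unital associative $K$-algebra, generated by a finite set $S\ni1$. Write $A_d$ for the span of the products of at most $d$ elements of $S$. For $X\in M_n(K)$, put $\operatorname{rk}X=\frac1n\operatorname{rank}X$.

We call $A$ **amenable** if, for every finite-dimensional subspace $F\ni 1$ and every $\delta>0$, there is a finite-dimensional subspace $P\ne0$ of $A$ with
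$$\dim P\ge(1-\delta)\dim FP. \tag{1}$$
Bachner [B] also requires such subspaces to exhaust $A$. We do not need this.

As in [B, §3], a linear map $\phi:A\to M_n(K)$ is a **$d$-approximation** of size $n$ if:

* there is a subspace $U\le K^n$ of codimension at most $n/d$ such that $\phi(a)\phi(b)u=\phi(ab)u$ for all $a,b\in A_d$ and $u\in U$;
* $\operatorname{rank}\phi(a)\ge n-n/d$ for all nonzero $a\in A_d$.

A sequence of linear maps $\phi_k:A\to M_{n_k}(K)$ is a **linear sofic representation** if, for each $d$, all but finitely many $\phi_k$ are $d$-approximations. Bachner also gives an ultrapower form of this definition; see §4.1.

**Theorem** (Bachner [B, Theorem 1.1]). *Let $A$ be amenable and without zero divisors.*

1. *$A$ has a linear sofic representation, of any prescribed sizes $n_k\to\infty$.*
2. *If $\phi_k,\psi_k:A\to M_{n_k}(K)$ are linear sofic representations, with $(n_k)$ arbitrary, then there are $M_k\in GL_{n_k}(K)$ such that*
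$$\operatorname{rk}\big(M_k\phi_k(a)M_k^{-1}-\psi_k(a)\big)\to0\qquad\text{for all }a\in A. \tag{2}$$

The limit in (2) is an ordinary limit. It therefore gives conjugacy in the rank ultraproduct for every nonprincipal ultrafilter, which is the notion of conjugacy in [B].

### Previous work

The theorem is the linear analogue of a theorem of Elek and Szabó on amenable groups [ES]. The existence construction is due to Arzhantseva and Păunescu [AP]. Elek [E] proved a linear tiling theorem for approximate representations of skew fields over a finite field.

To my knowledge, the only previous proof of the theorem is Bachner's. He tiles both representations by copies of one almost invariant subspace and matches the tiles. The difficult step is to find the tiles, and for this he imports the following result:

> If $m$ linear operators have linearly dependent values at every vector, then some nontrivial linear combination of them has rank at most $m-1$.

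This is due to Aupetit over $\mathbb C$, to Brešar and Šemrl [BS] over infinite fields, and to Meshulam and Šemrl [MS] over finite fields. Bachner notes that an earlier theorem of Amitsur [A], with a quadratic bound, could be imported instead. He then derives a lemma on root vectors and, by induction, a tiling lemma [B, Lemmas 4.1 and 4.2].

### What is new

The contribution is a direct proof of the tiling step. The single lemma of §2 replaces the imported theorem, including its proof, and both lemmas derived from it. We choose a vector with smallest annihilator and count $m^2$ linear equations. There is no genericity argument, no determinant and no distinction between finite and infinite fields. The cost is an error term $m^2$ in place of $m$, which is harmless because $m$ is fixed before the size $n$.

The plan of matching tiles remains Bachner's. Using $FP$ rather than $P$ as the tile follows [E, Lemma 6.1] and removes all boundary estimates. The device of adding two vectors with independent orbits is classical. It is how one shows that an operator for which every nonzero vector is an eigenvector is scalar, and a similar device is used for reflexive operator spaces [D].

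Sections 2 and 3 contain the whole proof and use no result from the references. Section 4 contains two complements, including a negative answer to Bachner's question about the converse.

## 2. The lemma

**Lemma.** *Let $U,V,W$ be finite-dimensional vector spaces with $m=\dim W\ge1$, and let $W\times U\to V$, $(w,u)\mapsto wu$, be bilinear. Suppose that $\dim wU\ge r$ for every $w\neq0$. Then there are $u_1,\dots,u_\ell\in U$, with $m\ell\ge r-m^2$, such that the map*
$$\Phi:W^\ell\to V,\qquad \Phi(x_1,\dots,x_\ell)=x_1u_1+\dots+x_\ell u_\ell,$$
*is injective.*

*Proof.* Take a longest list $u_1,\dots,u_\ell$, possibly empty, for which $\Phi$ is injective. Let $E$ be the image of $\Phi$. For $u\in U$ define
$$T_u:W\to V/E,\qquad x\mapsto xu+E.$$
No $T_u$ is injective, since otherwise $u$ could be appended to the list. Fix $u$ with $\dim\ker T_u$ as small as possible, and fix a nonzero $w\in\ker T_u$.

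Write $V/E=\operatorname{im}T_u\oplus C$, and let $U'=\{v\in U:\operatorname{im}T_v\subseteq C\}$. The component of $T_v$ in $\operatorname{im}T_u$ is a matrix with at most $m^2$ entries, each linear in $v$. So $U'$ is a subspace of codimension at most $m^2$ in $U$.

For $v\in U'$, the maps $T_u$ and $T_v$ take values in complementary subspaces, so
$$\ker T_{u+v}=\ker T_u\cap\ker T_v .$$
By minimality this is all of $\ker T_u$, and hence $T_v(w)=0$. Thus $wU'\subseteq E$, and
$$r\le\dim wU\le\dim E+m^2=m\ell+m^2. \qquad\blacksquare$$

## 3. Proof of the theorem

### Existence

Take $P$ as in (1) for $F=A_d$ and $\delta=1/d$. Put $W=A_dP\supseteq P$, and choose a linear projection $\pi:A\to W$. Define $\lambda:A\to\operatorname{End}(W)$ by $\lambda(a)w=\pi(aw)$.

For $b\in A_d$ and $u\in P$ we have $\lambda(b)u=bu$. Hence $\lambda(a)\lambda(b)u=\lambda(ab)u$ for all $a$. If $b\neq0$, then $\lambda(b)$ is injective on $P$, since $A$ has no zero divisors. So $\lambda$ is a $d$-approximation with $U=P$, and letting $d\to\infty$ gives a linear sofic representation.

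To prescribe the sizes, take a $2d$-approximation, of size $m$ say. For $n\ge2dm$, the direct sum of $\lfloor n/m\rfloor$ copies of it, padded with a zero block, is a $d$-approximation of size $n$. Given $n_k\to\infty$, apply this with $d$ tending to infinity slowly enough.

### Uniqueness

**Claim.** *For each $0<\delta<1$ there is a $d$ such that, for any two $d$-approximations $\phi,\psi$ of the same size $n$, some $M\in GL_n(K)$ satisfies*
$$\operatorname{rk}\big(M\phi(s)-\psi(s)M\big)\le2\delta\qquad\text{for all } s\in S.$$

*Proof.* Take $P$ as in (1) for $F=A_1$. Put $W=A_1P\supseteq P$ and $m=\dim W$. Choose $d$ such that $W\subseteq A_d$ and $d\ge(m^2+2)/\delta$.

*Suppose $n\ge d$.* Let $U$ be the subspace on which $\phi$ is multiplicative. For nonzero $w\in W$ we have $\dim\phi(w)U\ge n-2n/d$. The Lemma gives $u_1,\dots,u_\ell\in U$ such that
$$\Phi:W^\ell\to K^n,\qquad \Phi(x)=\sum_i\phi(x_i)u_i,$$
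is injective, and
$$m\ell\ \ge\ n-2n/d-m^2\ \ge\ (1-\delta)n .$$
Construct $\Psi$ from $\psi$ in the same way. By shortening the longer list, we may use the same $\ell$ for both. Since $\Phi$ and $\Psi$ are injective, there is an $M\in GL_n(K)$ with $M\Phi=\Psi$.

Let $s\in S$ and $x\in P^\ell$, so that $sx=(sx_1,\dots,sx_\ell)\in W^\ell$. Since the $u_i$ lie in $U$, we have $\phi(s)\Phi(x)=\Phi(sx)$. Likewise $\psi(s)\Psi(x)=\Psi(sx)$. Therefore
$$M\phi(s)\Phi(x)=\Psi(sx)=\psi(s)M\Phi(x).$$
So $M\phi(s)-\psi(s)M$ vanishes on $\Phi(P^\ell)$, which has dimension
$$\ell\dim P\ge(1-\delta)m\ell\ge(1-2\delta)n .$$

*Suppose $n<d$.* Then $n/d<1$, so $\phi$ and $\psi$ are exactly multiplicative on $A_d$ and send its nonzero elements to invertible matrices. For any nonzero $v\in K^n$, the map $a\mapsto\phi(a)v$ is then injective on $A_d$, so $\dim A_d\le n<d$. Hence $A_i=A_{i+1}$ for some $i<d$, which forces $A=A_d$.

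Thus $A$ is finite-dimensional without zero divisors, so it is a division algebra. Both $\phi(1)$ and $\psi(1)$ are invertible idempotents, hence equal to the identity. So $\phi$ and $\psi$ each make $K^n$ a vector space over $A$ of dimension $n/\dim A$. Matching two $A$-bases gives an invertible $M$ with $M\phi(a)=\psi(a)M$ for all $a$. $\blacksquare$

Now let $(\phi_k)$ and $(\psi_k)$ be as in part 2 of the Theorem. Choose $M_k\in GL_{n_k}(K)$ to minimize
$$\max_{s\in S}\operatorname{rk}\big(M_k\phi_k(s)-\psi_k(s)M_k\big).$$
By the Claim, the convergence in (2) holds for $a\in S$. The elements $a$ for which it holds form a subspace. This subspace is closed under products, because both sequences are multiplicative up to errors of normalized rank tending to $0$, and
$$\operatorname{rk}(XY-X'Y')\le\operatorname{rk}(X-X')+\operatorname{rk}(Y-Y').$$
It is therefore all of $A$. This proves the Theorem. $\blacksquare$

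## 4. Complements

Nothing in this section is used above.

### 4.1. The ultrapower form of the definition

A sequence of linear maps $(\phi_k)$ is a linear sofic representation if and only if

* **(i)** $\operatorname{rk}\big(\phi_k(ab)-\phi_k(a)\phi_k(b)\big)\to0$ for all $a,b\in A$, and
* **(ii)** $\min_{0\ne a\in A_d}\operatorname{rk}\phi_k(a)\to1$ for every $d$.

Necessity is immediate. For sufficiency, take $U$ to be the common kernel of the finitely many matrices $\phi_k(ab)-\phi_k(a)\phi_k(b)$, with $a,b$ running over a basis of $A_d$.

Bachner's other formulation [B, Proposition 3.3] uses an ultrapower $K^\omega$. It keeps (i), and replaces (ii) by the following requirement: for every subsequence, the induced map from $K^\omega\otimes_KA$ to the rank ultraproduct sends each nonzero element to an element of normalized rank $1$.

This is equivalent to (ii). In coordinates, the nonzero elements of $K^\omega\otimes_K A_d$ are exactly those represented by sequences $(a_k)$ of nonzero elements of $A_d$. The induced map sends $(a_k)$ to $(\phi_k(a_k))$, so (ii) implies the requirement. If (ii) fails, the minimizers along a suitable subsequence violate the requirement. Hence the proof above covers both formulations.

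### 4.2. The converse fails

Bachner asks whether an algebra with a unique conjugacy class of linear sofic representations must be amenable [B, §1]. The answer is no, because amenability as defined there and in (1) is one-sided, while the conclusion of the Theorem is left–right symmetric.

**Proposition.** *Over any field $K$, the algebra $B=K\langle x,y\rangle/(yx-x^2y)$ has no zero divisors and satisfies both conclusions of the Theorem, but is not amenable.*

*Proof.* This is the standard skew polynomial ring with basis $x^iy^j$ $(i,j\ge0)$ and product
$$f(x)y^j\cdot g(x)y^{t}=f(x)\,g(x^{2^j})\,y^{j+t}.$$
Comparing top-degree terms in $y$ shows that it has no zero divisors.

The monomials occurring in $yB$ have even degree in $x$, and those occurring in $xyB$ have odd degree in $x$. So for $F=\operatorname{span}(1,y,xy)$ and any finite-dimensional $P$, we have $\dim FP\ge2\dim P$. Thus $B$ is not amenable.

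Now put $P_N=\operatorname{span}\{x^iy^j:i<4^N,\ j<N\}$. Any finite-dimensional subspace $F$ lies in $\operatorname{span}\{x^iy^j:i,j\le c\}$ for some $c$, and then
$$\dim P_NF\le(4^N+c\,2^N)(N+c)=(1+o(1))\dim P_N .$$
Hence the opposite algebra $B^{\mathrm{op}}$ is amenable, and the Theorem applies to it.

By (i) and (ii), transposing matrices gives a bijection between the linear sofic representations of $B^{\mathrm{op}}$ and those of $B$. This bijection preserves sizes and conjugacy. $\blacksquare$
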